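\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\T}{\mathsf{T}}
\newcommand{\giant}{C_{\textnormal{giant}}}
\newcommand{\Core}{\operatorname{Core}_2}

\title{Why does local switching fail on the $2$-core?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cospectral graph, switching method, giant component, $2$-core, walk count}
\subjclass[2020]{05C50, 05C80}

\begin{document}

\begin{abstract}
Van de Berg and Van Werde proved that, with high probability, no switching of bounded size produces a cospectral mate of the $2$-core of the giant component in a sparse Erd\H{o}s--R\'enyi graph.
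We give a short and self-contained proof.
The point is that a switching preserves walk counts between the vertices that it leaves fixed, and that these counts locate the fixed vertices on a cycle up to rotation and reflection.
This replaces the classification of cospectral unions of paths and cycles, and the case analysis built on it, in the original argument.
We also extend the theorem to all average degrees up to $n/2$ and, for bounded average degree, to switchings of logarithmic size.
\end{abstract}

\maketitle

\section{Introduction}
The adjacency spectrum does not always determine a graph.
Non-isomorphic graphs with the same spectrum are called \emph{cospectral mates}.
Schwenk \cite{Schwenk} showed that almost every tree has a mate, whereas Haemers' conjecture \cite{vDH,Haemers} predicts that almost every graph has none.
Xiang \cite{Xiang} recently proved the variant of this conjecture in which the spectrum of the complement is also known.

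Van de Berg and Van Werde \cite{VV} took up the question for sparse random graphs.
Let $\giant$ be the largest component of $G(n,p)$ with $p=\lambda/n$.
They showed that pendant trees typically give $\giant$ a cospectral mate when $\lambda>1$ is fixed or grows slowly.
They conjectured that there is typically no mate after passing to the \emph{$2$-core} $\Core(\giant)$, the largest subgraph of minimum degree at least two.
Their main theorem supports this conjecture by excluding all mates that come from a local switching.
The purpose of this note is to give a simpler proof of that theorem.

\subsection{Local switching fails on the $2$-core}
The following notion from \cite{VV}, based on \cite{AVS}, includes Godsil--McKay switching \cite{GM} as a special case.
All graphs are finite and simple.
We write $A_G$ for the adjacency matrix of $G$ and $e_v$ for the standard basis vector of a vertex $v$.

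\begin{definition}\label{def:switching}
Let $G$ and $H$ be graphs on the same vertex set.
A set of vertices $X$ is a \emph{switching set} from $G$ to $H$ if $A_H=U^{\T}A_GU$ for an orthogonal matrix $U$ with $Ue_v=e_v$ for all $v\notin X$.
Equivalently, $U=Q\oplus I$ for an orthogonal matrix $Q$ indexed by $X$.
A graph arises from $G$ by a \emph{switching of size $\leq m$} if it is isomorphic to such an $H$ with $\#X\leq m$.
\end{definition}

Permutation matrices $Q$ are excluded in \cite{VV}.
Allowing them makes no difference below, since they only produce copies of $G$.

\begin{theorem}[Van de Berg and Van Werde {\cite[Section 1.2]{VV}}]\label{thm:main}
Fix an integer $m\geq 1$.
Let $\lambda=\lambda_n>1$ be bounded away from one and satisfy $\lambda=o(n^{1/(2m+2)})$.
Then, with probability tending to one, every graph that arises from $\Core(\giant)$ by a switching of size $\leq m$ is isomorphic to $\Core(\giant)$.
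\end{theorem}

We keep the outer frame of the proof in \cite{VV}.
One first arranges that no vertex outside $X$ has exactly one neighbor in $X$.
Sparsity then forces the edges that meet $X$ to form a disjoint union of cycles, and it remains to show that a switching on such cycles gives an isomorphic graph.

This last step is the main difficulty in \cite{VV}.
It is treated there in Section 3.2, starting from Cvetkovi\'c and Gutman's description \cite{CG} of all cospectralities among graphs of spectral radius at most two.
That description is specialized to unions of paths and cycles, an induction over subsets of the neighbors of $X$ shows that many pairs of subgraphs are isomorphic, and a case analysis assembles an isomorphism path by path.

Our observation is that the cycles need not be cut into paths at all.
A switching preserves the number of walks of each length between any two vertices outside $X$.
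It hence preserves the distances between these vertices and the lengths of the cycles through them.
Once the cycles are drawn as regular polygons, the isomorphism is a rotation or reflection of the plane; see Lemma \ref{lem:cycles}.
A second simplification is that an edge count replaces the construction of a small subgraph with two cycles in \cite[Section 3.3]{VV}.
No result of \cite{VV} or \cite{CG} is used.

The relation between matrix powers and walks is of course classical.
Walks of length two have been used for the opposite purpose of certifying that a switched graph is \emph{not} isomorphic to the original \cite{ABH,AG}.
A rigidity statement of a related kind, for vertex-colored cycles under simultaneous similarity, appears in work of Zhang and Fan \cite[Section 3]{ZF}.

\subsection{Denser graphs and larger switchings}
With a few more lines, the proof covers the entire range of $\lambda$ in the conjecture from \cite{VV}.
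It also allows $m$ to grow.

\begin{proposition}\label{prop:extension}
The conclusion of Theorem \ref{thm:main} holds in each of the following settings.
\begin{enumerate}
\item The integer $m\geq 1$ is fixed and $1<\lambda\leq n/2$.
\item We have $\lambda>1$, and $m=m_n\geq 1$ satisfies $2m+2\leq(1-\varepsilon)\ln(n)/\ln(4\lambda)$ for a fixed $\varepsilon>0$.
\end{enumerate}
\end{proposition}

For $p=1/2$, much more precise estimates for individual switching methods are given in \cite{AVS}.

\subsection{Outline}
Section \ref{sec:proof} contains the complete proof of Theorem \ref{thm:main}.
Proposition \ref{prop:extension} is proved in Section \ref{sec:extension}.

\section{Local sparsity prevents switching --- Proof of Theorem \ref{thm:main}}\label{sec:proof}
Randomness is only needed to verify the hypothesis of the following deterministic statement.
It is the contrapositive of the main technical result in \cite[Section 3]{VV}, without the assumption made there that $G$ is connected.

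\begin{theorem}\label{thm:deterministic}
Let $G$ be a graph of minimum degree at least two in which every set of $s\leq 2m+1$ vertices spans at most $s$ edges.
Then every graph that arises from $G$ by a switching of size $\leq m$ is isomorphic to $G$.
\end{theorem}

Listing the vertices of the switching set $X$ first, the relation in Definition \ref{def:switching} reads
\begin{equation}\label{eq:blocks}
A_G=\begin{pmatrix}B&W\\ W^{\T}&D\end{pmatrix},
\qquad
A_H=\begin{pmatrix}Q^{\T}BQ&Q^{\T}W\\ W^{\T}Q&D\end{pmatrix}.
\end{equation}

\subsection{Minimal switching sets}
The first lemma is a form of the normalization in \cite{AVS,VV}, where integral rows or columns are removed from $Q$.

\begin{lemma}\label{lem:minimal}
Let $G$ be any graph.
Among all pairs $(H,X)$ such that $H\not\cong G$ and $X$ is a switching set from $G$ to $H$, consider one that minimizes $\#X$.
Then $X\neq\emptyset$, and no vertex of $G$ outside $X$ has exactly one neighbor in $X$.
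\end{lemma}
\begin{proof}
If $X=\emptyset$, then $H=G$.
Suppose that $x$ is the only neighbor in $X$ of some $y\notin X$.
Column $y$ of $W$ is then $e_x$, so column $y$ of $Q^{\T}W$ is $Q^{\T}e_x$.
This is a unit vector with entries in $\{0,1\}$, so it equals $e_{x'}$ for some $x'\in X$.
Thus $Ue_{x'}=e_x$.

Let $P$ be the permutation matrix that exchanges $x$ and $x'$, with $P=I$ if $x=x'$.
Then $UP$ fixes $e_x$ as well as every $e_v$ with $v\notin X$, and $(UP)^{\T}A_G(UP)=P^{\T}A_HP$.
Hence $X\setminus\{x\}$ is a switching set from $G$ to a copy of $H$, contradicting minimality.
\end{proof}

\subsection{Walks locate the fixed vertices on a union of cycles}
The next lemma is the heart of the proof.
The first and last paragraphs of its proof are the standard arguments that the spectrum determines regularity and determines a union of cycles; see \cite{vDH}.

\begin{lemma}\label{lem:cycles}
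Let $F$ be a $2$-regular graph, and let $F'$ be a graph on the same vertex set with $A_{F'}=U^{\T}A_FU$ for an orthogonal matrix $U$.
Let $Y$ be a set of vertices with $Ue_y=e_y$ for all $y\in Y$.
Then there is an isomorphism from $F$ to $F'$ that fixes every vertex of $Y$.
\end{lemma}
\begin{proof}
Since $\operatorname{tr}A_{F'}^2=\operatorname{tr}A_F^2$, the average degree of $F'$ is $2$, which is also its largest eigenvalue.
The all-ones vector therefore maximizes the Rayleigh quotient of $A_{F'}$ and is an eigenvector.
So $F'$ is $2$-regular, and both graphs are disjoint unions of cycles.

For all $y,z\in Y$ and $k\geq 0$ we have
\begin{equation}\label{eq:walks}
(A_{F'}^k)_{yz}=(Ue_y)^{\T}A_F^k\,(Ue_z)=(A_F^k)_{yz}.
\end{equation}
That is, $F$ and $F'$ have equally many walks of length $k$ from $y$ to $z$.
In particular, the distance from $y$ to $z$, finite or not, is the same in both graphs.
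The length of the cycle through $y$ is also the same.
Indeed, a vertex on a cycle of length $\ell$ has exactly two more closed walks of length $\ell$ than a vertex on a longer cycle, namely the two that go all the way around.
The cycles that meet $Y$ hence come in pairs $Z\subseteq F$ and $Z'\subseteq F'$ of equal length with $Z\cap Y=Z'\cap Y$.

Draw such a pair as regular $\ell$-gons inscribed in the unit circle.
Vertices at graph distance $d$ have inner product $\cos(2\pi d/\ell)$, so the two drawings of $Z\cap Y$ have the same Gram matrix.
Some orthogonal map of the plane therefore sends each $y\in Z\cap Y$ in the first drawing to $y$ in the second.
An inscribed regular $\ell$-gon is determined by any one of its vertices, so this map carries the first polygon onto the second.
This is an isomorphism from $Z$ to $Z'$ that fixes $Z\cap Y$ pointwise.

After deleting all these pairs, we are left with cospectral unions of cycles that avoid $Y$.
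The largest eigenvalue below $2$ of a union of cycles is $2\cos(2\pi/\ell)$, where $\ell$ is the greatest cycle length.
We may hence match a longest remaining cycle of $F$ with one of $F'$, delete both, and repeat.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:deterministic} and \ref{thm:main}}
\begin{proof}[Proof of Theorem \ref{thm:deterministic}]
Suppose otherwise, and take $(H,X)$ as in Lemma \ref{lem:minimal}, so that $\#X\leq m$.
Let $Y$ be the set of vertices outside $X$ with a neighbor in $X$.
This set is the same for $G$ and $H$, since $W$ and $Q^{\T}W$ have their zero columns in the same places.
Let $F$ and $F'$ be the graphs on $X\cup Y$ formed by the edges that meet $X$ in $G$ and in $H$, respectively.
Their adjacency matrices are found from \eqref{eq:blocks} by setting $D$ to zero and keeping only the rows and columns in $X\cup Y$.
Thus,
\begin{equation}\label{eq:restricted}
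A_{F'}=(Q\oplus I_Y)^{\T}A_F\,(Q\oplus I_Y).
\end{equation}

All degrees in $F$ are at least two: the vertices of $X$ keep their degrees from $G$, and Lemma \ref{lem:minimal} applies to those of $Y$.
Moreover $\#Y\leq m$, since otherwise $X$ and $m+1$ vertices of $Y$ would form a set of at most $2m+1$ vertices spanning at least $2m+2$ edges.
So $F$ has at most $2m$ vertices, and hence has no more edges than vertices.
It follows that $F$ is $2$-regular.

By \eqref{eq:restricted} and Lemma \ref{lem:cycles}, there is an isomorphism from $F$ to $F'$ that fixes $Y$ pointwise.
Extend it by the identity outside $X\cup Y$.
The extension maps the edges of $G$ that meet $X$ onto the edges of $H$ that meet $X$.
It fixes all other edges, and these are the same in both graphs by \eqref{eq:blocks}.
Hence $G\cong H$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By the union bound, the probability that some set of $s\leq 2m+1$ vertices spans more than $s$ edges in $G(n,p)$ is at most
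\begin{equation}\label{eq:union}
\sum_{s=1}^{2m+1}\binom{n}{s}\binom{\binom{s}{2}}{s+1}p^{s+1}
=O\Bigl(\frac{\lambda^{2m+2}}{n}\Bigr)=o(1).
\end{equation}
Outside this event, Theorem \ref{thm:deterministic} applies to every subgraph of minimum degree at least two, and in particular to $\Core(\giant)$.
\end{proof}

\section{Denser graphs and larger switchings --- Proof of Proposition \ref{prop:extension}}\label{sec:extension}
\begin{proof}[Proof of Proposition \ref{prop:extension}]
(1) The proof of Theorem \ref{thm:main} did not use that $\lambda$ is bounded away from one, so it covers $1<\lambda\leq\ln(n)^2$.
By passing to subsequences, we may assume that $\ln(n)^2\leq\lambda\leq n/2$.
It is classical that $G(n,p)$ is $2$-connected with probability tending to one if $\lambda-\ln(n)-\ln(\ln(n))\to\infty$; see \cite[Chapter 7]{Bollobas}.
On that event, $\Core(\giant)$ is the whole graph.

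Fix a set $X$ of $k$ vertices with $1\leq k\leq m$.
Independently, each vertex outside $X$ has exactly one neighbor in $X$ with probability $kp(1-p)^{k-1}\geq 2^{1-m}p$.
The probability that some such $X$ has no vertex of this kind is hence at most
\[
mn^m\exp\bigl(-2^{1-m}p(n-m)\bigr)=o(1).
\]
Lemma \ref{lem:minimal} now gives the claim.

(2) Using $\binom{a}{b}\leq(ea/b)^b$, the term with index $s$ in \eqref{eq:union} is at most
\[
\Bigl(\frac{en}{s}\Bigr)^{s}\Bigl(\frac{es}{2}\Bigr)^{s+1}\Bigl(\frac{\lambda}{n}\Bigr)^{s+1}\leq\frac{s(4\lambda)^{s+1}}{n}.
\]
The sum is therefore at most $(2m+1)^2(4\lambda)^{2m+2}/n\leq\ln(n)^2n^{-\varepsilon}=o(1)$, and Theorem \ref{thm:deterministic} applies as before.
\end{proof}

\end{document}
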